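\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eqdef}{\overset{\mbox{\tiny{def}}}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title[Sharp bounds and zeros of the relativistic Jacobian]{On the Sharp Bounds and the Zeros of the Jacobian Determinant for the Relativistic Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Jacobian determinant $J$ of the relativistic collision map $p\mapsto u=\theta p'+(1-\theta)p$, $\theta\in[0,1]$, in the \textit{center-of-momentum} coordinates. Chapman, Jang and Strain obtained the bound $|J|\lesssim (p^0)^{1/2}(q^0)^{3/2}$ and found zeros of $J$ numerically. We give a short formula for $J$ and deduce that
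$|J|\le 1-\frac\theta2+\frac\theta2\sqrt{1+q^0/p^0}$.
This is optimal within a factor of four for every $\theta$ and every value of $q^0/p^0$. Next we prove that $J$ has a zero with a given scattering angle $\vartheta\in(0,\pi)$ and a given ratio $q^0/p^0$ if and only if $\theta\sqrt{q^0/p^0}\,\sin\vartheta>2-\theta+\theta\cos\vartheta$, and that these zeros form an analytic hypersurface. Finally we show that the zeros do not obstruct the change of variables once the angular variable is integrated. For every $\theta$, an exact identity replaces $p\mapsto u$ by affine maps, and these are uniformly non-degenerate for $\vartheta\le\pi/2$.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A dilute gas of fast particles which interact through binary collisions is described by the relativistic Boltzmann equation \cite{CK,DeGroot},
$$
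\partial_tF+\frac{p}{p^0}\cdot\nabla_xF=Q(F,F).
$$
We set the rest mass and the speed of light equal to one, so that a particle with momentum $p\in\R^3$ has energy $p^0=\sqrt{1+|p|^2}$. In the \textit{center-of-momentum} coordinates \cite{Strain}, and with the normalization of \cite{CJS}, the collision operator is
$$
Q(F,G)=\int_{\R^3}dq\int_{\Sph}dw\ v_\phi\,\sigma(g,\vartheta)\,[F(p')G(q')-F(p)G(q)],
\qquad v_\phi\eqdef\frac{g\sqrt s}{p^0q^0}.
$$
Here $\sigma\geq0$ is the collision kernel, and
\begin{equation}\label{gs}
g=g(p,q)=\sqrt{2(p^0q^0-p\cdot q-1)},\quad s=s(p,q)=g^2+4,\quad \gamma=\frac{p^0+q^0}{\sqrt s}.
\end{equation}
One has $s=(p^0+q^0)^2-|p+q|^2\le4p^0q^0$, and $g=0$ only if $p=q$. The momenta after the collision are
\begin{equation}\label{pprime}
p'=\frac{p+q}2+\frac g2\left(w+(\gamma-1)(p+q)\frac{(p+q)\cdot w}{|p+q|^2}\right),\qquad q'=p+q-p'.
\end{equation}
The scattering angle $\vartheta\in[0,\pi]$ is given by $\cos\vartheta=k\cdot w/|k|$, where
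\begin{equation}\label{kdef}
k=-\frac{p+q}{\sqrt s}(p^0-q^0)+(p-q)+(\gamma-1)(p+q)\frac{(p+q)\cdot(p-q)}{|p+q|^2}.
\end{equation}
Since $w\mapsto-w$ exchanges $p'$ and $q'$, in $Q(F,F)$ one can symmetrize the kernel so that it is supported in
\begin{equation}\label{angle}
0\le\vartheta\le\frac\pi2 .
\end{equation}

Estimates for the difference $F(p')-F(p)$ lead to the intermediate momentum
\begin{equation}\label{udef}
u=\theta p'+(1-\theta)p,\qquad\theta\in[0,1],
\end{equation}
and to the change of variables $p\mapsto u$ with $q$ and $w$ fixed. We write
\begin{equation}\label{JN}
J\eqdef\det\left(\frac{\partial u}{\partial p}\right),\qquad
\rho\eqdef\frac{q^0}{p^0},\qquad
N\eqdef1-\frac\theta2+\frac\theta2\cos\vartheta .
\end{equation}
These are functions on $\D\eqdef\{(p,q,w)\in\R^3\times\R^3\times\Sph:\ p\ne q\}$.

For Newtonian collisions the corresponding determinant is $(1-\theta/2)^2N$, which lies in $[1/8,1]$ under \eqref{angle}. This fact underlies the cancellation lemma of Alexandre, Desvillettes, Villani and Wennberg \cite{ADVW}, and it is used throughout the theory without angular cutoff; see for instance \cite{GrS}.

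\subsection{The problem of the Jacobian determinant}
Much less is known in the relativistic case. The earlier work has followed three lines.

\begin{itemize}
\item The first is to estimate the derivatives of the collision map. Glassey and Strauss \cite{GS} did so in a different parametrization, in which they also computed the Jacobian of $(p,q)\mapsto(p',q')$. Guo and Strain \cite{GuoS} bounded the $p$-derivatives of \eqref{pprime} by powers of $q^0$ in a region where $|p|$ is large compared with $q^0$.

\item The second is to study $J$ itself. This was done by Chapman, Jang and Strain \cite{CJS}, whose paper is the starting point of the present one. Their main theorem expands $J$ as $A^3+P_2A^2+P_3A$ and estimates the coefficients, with the conclusion that
\begin{equation}\label{CJSbound}
|J|\lesssim(p^0)^{1/2}(q^0)^{3/2}.
\end{equation}
They showed that $J$ tends to zero in an iterated limit $|q|\to\infty$, $\theta\to1$. They also found many zeros numerically, although none with $\theta\le0.1$. We know of no later improvement of \eqref{CJSbound}, and of no rigorous description of the zeros.

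\item The third is to avoid the map $p\mapsto u$. Jang and Strain \cite{JS} constructed global solutions near equilibrium without angular cutoff by using a Carleman-type representation. In \cite[Section 1.6]{JSfreq} and \cite[Remark 2.10]{JS} they argue, on the basis of a divergent integral, that the change of variables in the cancellation lemma has no relativistic counterpart. More recently, Cao and Li \cite{CL} used the Carleman representation to commute $Q$ with the generators of the Lorentz group.
\end{itemize}

In this paper we prove that
$$
|J-A^2N|\le\frac\theta2\,A\,\sqrt{\frac{q^0}{p^0}}\,\sin\vartheta,\qquad 0<A\le 1,
$$
and that the constant $\theta/2$ is the best possible. Thus $J$ has the Newtonian form, up to an error which is controlled by the scattering angle and by the \textit{ratio} of the energies. In particular, the right side of \eqref{CJSbound} can be replaced by $(1+q^0/p^0)^{1/2}$, and for fixed $\theta>0$ this is the correct order at every pair of energies.

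We then find exactly which triples $(\theta,\vartheta,\rho)$ admit a zero of $J$. Under \eqref{angle} there are zeros for every $\theta\in(0,1]$, and they occur precisely at the ratios $q^0/p^0>(2/\theta-1)^2$. Lastly we prove an exact formula for $\int dp\int dw\,v_\phi\sigma f(u)$ which serves in place of the missing lower bound for $J$. Its endpoint $\theta=1$ is essentially contained in a computation of \cite{JSfreq}. We point out that the divergence found there comes only from angles which \eqref{angle} excludes, so that a relativistic cancellation lemma does hold.

\subsection{Outline of the paper}
Section \ref{sec:upper} contains the formula for $J$, the upper bound and the proof of its optimality. Section \ref{sec:lower} treats the lower bound and the zeros. The integrated change of variables is proved in Section \ref{sec:change}. In Appendix \ref{sec:app} we estimate the coefficients $P_2$ and $P_3$, and we correct the bound for $P_3$ stated in \cite{CJS}. Our proofs do not use the calculations of \cite{CJS}.

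\section{The sharp upper-bound of the Jacobian}\label{sec:upper}

Put $E\eqdef p^0+q^0+\sqrt s$. We define the weights
\begin{equation}\label{ab}
a\eqdef1-\theta+\theta\,\frac{p'^0}{E},\qquad b\eqdef\theta\,\frac{\sqrt s}{2E},\qquad A\eqdef a+b,
\end{equation}
and the two quantities
\begin{equation}\label{XY}
\begin{split}
X&\eqdef1-\frac\theta2+\frac{\theta}{2p^0}\left(p'^0\cos^2\frac\vartheta2-q'^0\sin^2\frac\vartheta2\right),\\
Y&\eqdef1-\theta+\theta\,\frac{p'^0}{p^0}\cos^2\frac\vartheta2 .
\end{split}
\end{equation}
By \eqref{abA} below, $A$ is the same as the quantity called $A$ in \cite{CJS}. The following is the main theorem.

\begin{theorem}\label{thm:main}
Let $\theta\in[0,1]$ and $(p,q,w)\in\D$. Then $0<A\le1$ and
\begin{equation}\label{formula}
\det\left(\frac{\partial u}{\partial p}\right)=A\,(aX+bY).
\end{equation}
Moreover,
\begin{equation}\label{mainest}
\left|\det\left(\frac{\partial u}{\partial p}\right)-A^2\left(1-\frac\theta2+\frac\theta2\cos\vartheta\right)\right|
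\le\frac\theta2\,A\,\sqrt{\frac{q^0}{p^0}}\,\sin\vartheta .
\end{equation}
\end{theorem}

Since $A\le1$, $N\geq 0$ and $\cos\vartheta+\sqrt\rho\sin\vartheta\le\sqrt{1+\rho}$, the theorem has the following consequence.

\begin{corollary}\label{cor:upper}
For all $\theta\in[0,1]$ and $(p,q,w)\in\D$,
\begin{equation}\label{upper}
\left|\det\left(\frac{\partial u}{\partial p}\right)\right|\le M(\theta,\rho)\eqdef1-\frac\theta2+\frac\theta2\sqrt{1+\frac{q^0}{p^0}} .
\end{equation}
\end{corollary}

\begin{remark}
Compared with \eqref{CJSbound}, the growth in $p^0$ has disappeared and the power of $q^0$ has dropped from $3/2$ to $1/2$. On the whole region $q^0\le p^0$ we have $|J|\le(1+\sqrt2)/2$.
\end{remark}

These estimates are optimal in the following sense.

\begin{proposition}\label{prop:sharp}
Let $\theta\in(0,1]$.
\begin{enumerate}
\item[(i)] For every $\rho>0$, the factor $\theta/2$ on the right side of \eqref{mainest} cannot be lowered on the set $\{q^0/p^0=\rho\}$.
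\item[(ii)] For every $\rho>0$, the supremum of $J$ over the points with $q^0/p^0=\rho$ which satisfy \eqref{angle} is at least $(1-\theta/2)^2M(\theta,\rho)\ge\frac14M(\theta,\rho)$.
\item[(iii)] For every pair of energies $(p^0,q^0)\neq(1,1)$ there is a point of $\D$ with these energies and with $\vartheta=\pi/2$ at which
$J\ge\frac1{16}+\frac{\theta^2}{32}\sqrt{q^0/p^0}$.
\end{enumerate}
\end{proposition}

We now fix the notation for the proofs. Let $V=p+q$ and $V^0=p^0+q^0$, and set
\begin{equation}\label{notation}
t=\frac\theta2,\quad\tau=\frac g{\sqrt s},\quad v=\frac V{V^0},\quad\beta=\tau v,\quad\eps=\frac{\sqrt s}E=\frac1{1+\gamma},\quad n=\frac k{|k|}.
\end{equation}
Then $0<\eps\le1/2$ and $|v|^2=1-\gamma^{-2}$. We will use the three scalar products
$$
c=n\cdot w=\cos\vartheta,\qquad x=\beta\cdot n,\qquad y=\beta\cdot w .
$$
Let $T$ be the symmetric matrix which multiplies $V$ by $\gamma$ and fixes $V^\perp$. Because $|V|^2=(V^0-\sqrt s)E$, we have
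\begin{equation}\label{Tdef}
T=I+\frac{VV^\top}{\sqrt s\,E},\qquad T^{-1}=I-\frac{VV^\top}{V^0E},\qquad T^{-2}=I-vv^\top .
\end{equation}
Thus \eqref{pprime} reads $p'=\frac12(V+gTw)$, which also makes sense when $V=0$. The Lorentz boost with velocity $v$ is
$$
\Lambda(\xi^0,\xi)=\big(\gamma(\xi^0+v\cdot\xi),\ \gamma\xi^0v+T\xi\big).
$$
We write $p^\mu=(p^0,p)$. The next lemma is the standard description of a collision in the center-of-momentum frame \cite{DeGroot,Strain}. We include a proof in the present notation.

\begin{lemma}\label{lem:com}
On $\D$ we have $p-q=gTn$ and
\begin{equation}\label{boost}
\begin{aligned}
p^\mu&=\tfrac12\Lambda(\sqrt s,gn),& q^\mu&=\tfrac12\Lambda(\sqrt s,-gn),\\
p'^\mu&=\tfrac12\Lambda(\sqrt s,gw),& q'^\mu&=\tfrac12\Lambda(\sqrt s,-gw).
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{energies}
(p^0,q^0,p'^0,q'^0)=\frac{V^0}2\,(1+x,\,1-x,\,1+y,\,1-y),\qquad \frac{\sqrt{1-x^2}}{1+x}=\sqrt\rho .
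\end{equation}
The map $(p,q)\mapsto(\tau,v,n)$ is a real analytic diffeomorphism from $\{p\ne q\}$ onto $(0,1)\times\{|v|<1\}\times\Sph$.
\end{lemma}

\begin{proof}
From $V\cdot(p-q)=(p^0)^2-(q^0)^2$ we get $v\cdot(p-q)=p^0-q^0$. Hence \eqref{kdef} becomes
$$
k=p-q+\frac{p^0-q^0}{\sqrt s}\left(\frac{V^0}{E}-1\right)V=p-q-\frac{p^0-q^0}EV=T^{-1}(p-q).
$$
By \eqref{Tdef}, $|k|^2=|p-q|^2-(p^0-q^0)^2=g^2$. Therefore $p-q=gTn$ and $p^0-q^0=\gamma g\,v\cdot n$, that is, $p^\mu-q^\mu=\Lambda(0,gn)$. Together with $p^\mu+q^\mu=\Lambda(\sqrt s,0)$, this gives the first line of \eqref{boost}. The vectors $\frac12\Lambda(\sqrt s,\pm gw)$ lie on the mass shell because $s-g^2=4$, and their spatial parts are $p'$ and $q'$. This gives the second line. The time components yield \eqref{energies}. Finally, the first line of \eqref{boost} with $\sqrt s=2(1-\tau^2)^{-1/2}$ and $g=\tau\sqrt s$ defines an analytic inverse of the map $(p,q)\mapsto(\tau,v,n)$.
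\end{proof}

The idea of the proof of Theorem \ref{thm:main} is to conjugate the Jacobian matrix by $T$. This removes all of the large factors except for a single $(1+x)^{-1}$. What remains is a multiple of the identity plus two matrices of rank one, so the determinant can be read off. The inequality $|\beta|^2+\gamma^{-2}\le1$ then compensates for half a power of $(1+x)^{-1}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $V^0/E=1-\eps$, we can use \eqref{energies} to rewrite \eqref{ab} and \eqref{XY} as
\begin{gather}
a=1-2t+t(1-\eps)(1+y),\qquad b=t\eps,\qquad A=1-t+t(1-\eps)y,\label{abA}\\
X=1-t+t\,\frac{c+y}{1+x},\qquad Y=1-2t+t\,\frac{(1+c)(1+y)}{1+x}.\label{XY2}
\end{gather}
As $|y|<1$ and $0\le t\le1/2$, we have $0<a\le A\le1$.

\smallskip
\noindent\textit{Step 1: the Jacobian matrix.}
All gradients are taken in $p$. Let $K=\tau(V\cdot w)/E=(1-\eps)y$ and $\ell=\nabla g$. Then $u=(1-2t)p+t\big((1+K)V+gw\big)$, and so
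\begin{equation}\label{Du1}
\frac{\partial u}{\partial p}=AI+t\left(w\,\ell^\top+V(\nabla K)^\top\right).
\end{equation}
From \eqref{gs} we have $\ell=(q^0p-p^0q)/(gp^0)$. By \eqref{Tdef} and Lemma \ref{lem:com},
$$
q^0p-p^0q=\frac{V^0(p-q)-(p^0-q^0)V}2=\frac{V^0}2T^{-2}(p-q)=\frac{gV^0}2T^{-1}n .
$$
Therefore
\begin{equation}\label{ell}
\ell=\frac{T^{-1}n}{1+x}.
\end{equation}
Differentiating $s=g^2+4$ and $(V^0)^2=s+|V|^2$, we find
$$
\nabla\sqrt s=\tau\ell,\qquad\nabla\tau=\frac{1-\tau^2}{\sqrt s}\,\ell,\qquad
\nabla V^0=v+\frac g{V^0}\,\ell,\qquad\nabla E=v+\frac{\tau E}{V^0}\,\ell .
$$
It follows that
\begin{align*}
\nabla K&=\frac\tau E\left(w-\frac{V\cdot w}E\,v\right)+\frac{V\cdot w}E\left(\frac{1-\tau^2}{\sqrt s}-\frac{\tau^2}{V^0}\right)\ell\\
&=\frac\tau E\,T^{-1}w+\left(\frac{V\cdot w}{\sqrt s\,E}-\frac{\tau y}{\sqrt s}\right)\ell .
\end{align*}
Now $T\beta=\tau V/\sqrt s$ and $Tw=w+(V\cdot w)V/(\sqrt sE)$, so that
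$$
w\,\ell^\top+V(\nabla K)^\top=T(w-y\beta)\,\ell^\top+\eps\,T\beta\,(T^{-1}w)^\top .
$$
We insert this and \eqref{ell} into \eqref{Du1} and obtain
\begin{equation}\label{Du2}
T^{-1}\,\frac{\partial u}{\partial p}\,T=AI+\frac t{1+x}\,(w-y\beta)\,n^\top+t\eps\,\beta\,w^\top .
\end{equation}

\smallskip
\noindent\textit{Step 2: the determinant.}
For any vectors $\xi_1,\xi_2,\eta_1,\eta_2\in\R^3$, Sylvester's determinant identity gives
$$
\det(AI+\xi_1\eta_1^\top+\xi_2\eta_2^\top)=A\big[(A+\xi_1\cdot\eta_1)(A+\xi_2\cdot\eta_2)-(\xi_1\cdot\eta_2)(\xi_2\cdot\eta_1)\big].
$$
Applying this to \eqref{Du2}, we get $J=A^3+P_2A^2+P_3A$ with
\begin{equation}\label{P2P3}
P_2=t\,\frac{c-xy}{1+x}+t\eps y,\qquad
P_3=t^2\eps\,\frac{(c-xy)y-x(1-y^2)}{1+x}=t^2\eps\,\frac{cy-x}{1+x}.
\end{equation}
By \eqref{abA} and \eqref{XY2},
$$
A+P_2=1-t+ty+t\,\frac{c-xy}{1+x}=X,\qquad Y-X=t\,\frac{cy-x}{1+x}.
$$
Hence $P_3=b(Y-X)$ and
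\begin{equation}\label{Jmid}
J=A^2X+AP_3=A\big((A-b)X+bY\big).
\end{equation}
This is \eqref{formula}.

\smallskip
\noindent\textit{Step 3: the estimate.}
Choose a unit vector $e\perp n$ such that $w=\cos\vartheta\,n+\sin\vartheta\,e$. Then $e'=-\sin\vartheta\,n+\cos\vartheta\,e$ is a unit vector orthogonal to $w$, and $n=\cos\vartheta\,w-\sin\vartheta\,e'$. With $h=\beta\cdot e$ and $h'=\beta\cdot e'$ we thus have
$$
y=cx+h\sin\vartheta,\qquad cy-x=h'\sin\vartheta .
$$
Consequently
\begin{equation}\label{Xh}
X=N+\frac{t\,h\sin\vartheta}{1+x},\qquad P_3=\frac{t^2\eps\,h'\sin\vartheta}{1+x},
\end{equation}
and \eqref{Jmid} becomes
\begin{equation}\label{Jh}
J=A^2N+\frac{tA\sin\vartheta}{1+x}\,\big(Ah+t\eps h'\big).
\end{equation}
Since $x^2+h^2\le|\beta|^2\le|v|^2=1-\gamma^{-2}$, we have
\begin{equation}\label{hbound}
h^2+\gamma^{-2}\le1-x^2 .
\end{equation}
Because $\eps=(1-\eps)\gamma^{-1}$, the number $Ah+t\eps h'$ is the scalar product in $\R^2$ of $(h,\gamma^{-1})$ with the vector
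$$
\big(A,\ t(1-\eps)h'\big)=(1-t,0)+t(1-\eps)\,(y,h').
$$
This vector has length at most one, since $y^2+h'^2\le|\beta|^2<1$. By the Cauchy--Schwarz inequality and \eqref{hbound}, $|Ah+t\eps h'|\le\sqrt{1-x^2}$. Now \eqref{mainest} follows from \eqref{Jh} and \eqref{energies}.
\end{proof}

The extreme cases arise when $|\beta|\to1$. The following lemma will also be used in Section \ref{sec:lower}.

\begin{lemma}\label{lem:curve}
Fix $\theta\in[0,1]$, $\rho>0$ and $\vartheta\in(0,\pi)$, and define $\varphi\in(0,\pi)$ by $\tan(\varphi/2)=\sqrt\rho$. There is a continuous curve in $\D$, parametrized by $h\in(-\sin\varphi,\sin\varphi)$, on which $q^0/p^0=\rho$ and the scattering angle equals $\vartheta$, and such that as $h\to\pm\sin\varphi$,
$$
A\to A_\pm\eqdef1-t+t\cos(\varphi\mp\vartheta),\qquad J\to A_\pm^2\big(N\pm t\sqrt\rho\,\sin\vartheta\big).
$$
\end{lemma}

\begin{proof}
Fix orthonormal vectors $n$ and $e$, and put
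$$
w=\cos\vartheta\,n+\sin\vartheta\,e,\qquad\beta=\cos\varphi\,n+he,\qquad\tau=\frac{1+|\beta|}2,\qquad v=\frac\beta\tau .
$$
As $|\beta|<1$, we have $0<\tau<1$ and $|v|<1$. By Lemma \ref{lem:com} these data define a continuous curve in $\D$. On it $x=\cos\varphi$, so that $q^0/p^0=\tan^2(\varphi/2)=\rho$. As $h\to\pm\sin\varphi$ we have $|v|\to1$, and hence $\eps\to0$. Also $y\to\cos(\varphi\mp\vartheta)$ and $h/(1+x)\to\pm\sqrt\rho$. The limits follow from \eqref{abA} and \eqref{Jh}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
For (i), take $\vartheta=\varphi$ in Lemma \ref{lem:curve} and let $h\to\sin\varphi$. Then $A_+=1$, and both sides of \eqref{mainest} tend to $t\sqrt\rho\sin\vartheta>0$.

For (ii), take $\vartheta=\varphi/2<\pi/2$. Then $\cos\vartheta+\sqrt\rho\sin\vartheta=\sqrt{1+\rho}$ and $A_+\ge1-t$. So $J$ tends to $A_+^2M(\theta,\rho)\ge(1-t)^2M(\theta,\rho)$.

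For (iii), take $p=(|p|,0,0)$, $q=(-|q|,0,0)$ and $w=(0,1,0)$. Then $c=y=0$ and $A=X=1-t$. Since $-x/(1+x)=(\rho-1)/2$, we get from \eqref{P2P3} and \eqref{Jmid} that
$$
J=(1-t)\left[(1-t)^2-t^2\eps+\tfrac12t^2\eps(1+\rho)\right].
$$
Here $1-t\geq 1/2$ and $(1-t)^2-t^2\eps\ge1/8$. Moreover $E\le2V^0$ and $s\ge p^0q^0$, so that $\eps(1+\rho)\ge\sqrt s/(2p^0)\ge\sqrt\rho/2$. This proves (iii).
\end{proof}

\section{The lower-bound and the zeros of the Jacobian}\label{sec:lower}

In this section we determine when $J$ can vanish. If $\theta=0$ then $J=1$. The two extreme angles are settled by \eqref{mainest}, which gives
\begin{equation}\label{endpoints}
J=A^2\quad\text{if }\vartheta=0,\qquad\qquad J=(1-\theta)A^2\quad\text{if }\vartheta=\pi .
\end{equation}
The next theorem covers all of the remaining cases.

\begin{theorem}\label{thm:zeros}
Let $\theta\in(0,1]$.
\begin{enumerate}
\item[(i)] At every point of $\D$ with $\vartheta<\pi$,
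\begin{equation}\label{lower}
J>aA\left(1-\frac\theta2+\frac\theta2\cos\vartheta-\frac\theta2\sqrt{\frac{q^0}{p^0}}\,\sin\vartheta\right).
\end{equation}
\item[(ii)] Fix $\rho>0$ and $\vartheta\in(0,\pi)$, and consider the points of $\D$ with $q^0/p^0=\rho$ and scattering angle $\vartheta$. If
\begin{equation}\label{criterion}
\theta\sqrt\rho\,\sin\vartheta>2-\theta+\theta\cos\vartheta,
\end{equation}
then on this set $J$ takes positive values, negative values and the value zero. If \eqref{criterion} fails, then $J>0$ on this set.
\item[(iii)] The differential of $J$ does not vanish at any zero with $\vartheta<\pi$. These zeros therefore form a non-empty, embedded, real analytic hypersurface of $\D$, across which $J$ changes sign.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{Xh}, \eqref{hbound} and \eqref{energies}, we have $X\ge N-t\sqrt\rho\sin\vartheta$. For $\theta>0$ and $\vartheta<\pi$, the numbers $a$, $b$, $A$ and $Y$ are all positive. Thus (i) follows from \eqref{formula}.

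Condition \eqref{criterion} says that $N-t\sqrt\rho\sin\vartheta<0$. If it fails, then $J>0$ by (i). Suppose that it holds, and consider the curve of Lemma \ref{lem:curve}. We have $A_+>0$ because $|\varphi-\vartheta|<\pi$. Also $A_->0$, unless $\theta=1$ and $\varphi+\vartheta=\pi$. In that case $\sqrt\rho\sin\vartheta=\cot(\vartheta/2)\sin\vartheta=1+\cos\vartheta$, which contradicts \eqref{criterion}. So $J$ has a positive limit at one end of the curve and a negative limit at the other, and it vanishes in between. This proves (ii).

For (iii), note first that $J$ is real analytic on $\D$, and that it has zeros with $\vartheta<\pi$ by (ii). At such a zero, $X=-bY/a<0$. In particular $\beta\ne0$, since $\beta=0$ would give $X=N>0$. By Lemma \ref{lem:com} we can vary $\tau$ while keeping $\beta$, $n$ and $w$ fixed, with $v=\beta/\tau$. As $v\ne0$, we have $d\eps/d\tau\ne0$, so we may use $\eps$ as the parameter of this curve. Along it $x$, $y$, $c$, $X$ and $Y$ are constant. By \eqref{formula} and \eqref{abA}, at the zero we have
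$$
\frac{dJ}{d\eps}=A\,\frac{d}{d\eps}(aX+bY)=tA\,\big(Y-(1+y)X\big)>0 .
$$
The analytic implicit function theorem now gives (iii).
\end{proof}

\begin{corollary}\label{cor:threshold}
Let $\theta\in(0,1]$ and $\rho>0$.
\begin{enumerate}
\item[(i)] There is a zero of $J$ with $q^0/p^0=\rho$ which satisfies \eqref{angle} if and only if $\rho>(2-\theta)^2/\theta^2$.
\item[(ii)] There is a zero of $J$ with $q^0/p^0=\rho$ and $\vartheta<\pi$ if and only if $\rho>4(1-\theta)/\theta^2$.
\item[(iii)] If $p^0\ge4q^0$ and \eqref{angle} holds, then $J\ge1/800$.
\end{enumerate}
\end{corollary}

\begin{proof}
Write \eqref{criterion} as $\sqrt\rho\sin\vartheta-\cos\vartheta>(2-\theta)/\theta$. The maximum of the left side is $\sqrt\rho$ on $(0,\pi/2]$ and $\sqrt{1+\rho}$ on $(0,\pi)$. With \eqref{endpoints}, this gives (i) and (ii).

In (iii) we have $x\ge3/5$ and $c\geq0$, so that $y=cx+h\sin\vartheta\ge-4/5$ by \eqref{hbound}. Then \eqref{abA} gives $a\ge1/20$ and $A\ge1/10$. The last factor in \eqref{lower} is at least $1-3t/2\ge1/4$.
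\end{proof}

\begin{remark}
For $\theta\le0.1$, every zero has $q^0>360\,p^0$. This is consistent with the numerical search in \cite[Section 4]{CJS}, which found no zeros in that range of $\theta$. By Theorem \ref{thm:zeros}, zeros nevertheless exist for arbitrarily small $\theta>0$ and at arbitrarily small angles $\vartheta>0$.
\end{remark}

\begin{remark}
When $\theta=1$ we have $X=\big(p'^0-q^0+V^0\cos^2(\vartheta/2)\big)/(2p^0)$, and \eqref{formula} factors completely:
$$
\det\left(\frac{\partial p'}{\partial p}\right)=\frac{p'^0\,(2p'^0+\sqrt s)}{4p^0E^2}\left(E\cos^2\frac\vartheta2+p'^0-q^0\right).
$$
So $p\mapsto p'$ is singular exactly when $q^0-p'^0=E\cos^2(\vartheta/2)$. An example is
$$
p=(4,8,0),\qquad q=\left(\tfrac{124}9,\tfrac{56}3,0\right),\qquad w=(0,-1,0).
$$
Here $p^0=9$, $q^0=\frac{209}9$, $\sqrt s=\frac{10}3$, $E=\frac{320}9$ and $k=(-\frac83,0,0)$, so $\vartheta=\pi/2$. Further $p'=(\frac{32}9,4,0)$ and $p'^0=\frac{49}9$, so that $q^0-p'^0=E/2$.
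\end{remark}

\section{The change of variables after angular integration}\label{sec:change}

By Theorem \ref{thm:zeros}, $1/|J|$ is not locally integrable on $\D$ for any $\theta>0$, even under \eqref{angle}. However, $J$ is computed with $w$ held fixed, and this condition depends on the frame of reference. In this section we hold the invariant angle $\vartheta$ fixed instead, and we use the rotational symmetry in the rest frame of $q$.

For $\theta\in[0,1]$ and $\vartheta\in[0,\pi)$ put $m=\sin^2(\vartheta/2)$, so that $N=1-\theta m$, and define
\begin{equation}\label{lk}
\lambda\eqdef\frac{\theta(1-\theta)m}{N},\qquad\kappa\eqdef\sqrt{\frac{N}{1-\lambda}} .
\end{equation}
These numbers do not depend on the momenta. Since $1-\theta\le N$, we have $0\le\lambda\le1-N<1$, and hence $N\le\kappa^2\le1$. Under \eqref{angle} we have $m\le1/2\le N$, and therefore
\begin{equation}\label{lkbounds}
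0\le\lambda\le\frac14,\qquad\frac1{\sqrt2}\le\kappa\le1 .
\end{equation}

\begin{theorem}\label{thm:change}
Let $\theta\in[0,1]$ and $q\in\R^3$. For all non-negative Borel functions $\sigma$ and $f$,
\begin{multline}\label{change}
\int_{\R^3}dp\int_{\Sph}dw\ v_\phi\,\sigma(g,\vartheta)\,f(u)\\
=2\pi\int_0^\pi d\vartheta\,\sin\vartheta\int_{\R^3}dp\ v_\phi\,\tilde\sigma(g,\vartheta)\,f\big((1-\lambda)p+\lambda q\big),
\end{multline}
where
\begin{equation}\label{tildesigma}
\tilde\sigma(g,\vartheta)\eqdef\frac{g^2+4\kappa^2}{\kappa^6\,(g^2+4)}\ \sigma\!\left(\frac g\kappa,\vartheta\right).
\end{equation}
\end{theorem}

On the right side of \eqref{change} the argument of $f$ is affine in $p$. Its Jacobian determinant is $(1-\lambda)^3$, which lies in $[27/64,1]$ under \eqref{angle}.

\begin{proof}
We write $\langle\xi^\mu,\eta^\mu\rangle=\xi^0\eta^0-\xi\cdot\eta$, and we identify $\R^3$ with the mass shell.

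\smallskip
\noindent\textit{Step 1: a point on the mass shell.}
By \eqref{boost},
$$
\langle p^\mu,q^\mu\rangle=1+\frac{g^2}2,\qquad
\langle p'^\mu,p^\mu\rangle=1+\frac{mg^2}2,\qquad
\langle p'^\mu,q^\mu\rangle=1+\frac{(1-m)g^2}2 .
$$
The four-vector $U^\mu=\theta p'^\mu+(1-\theta)p^\mu$ has spatial part $u$, and it satisfies
$$
\langle U^\mu,U^\mu\rangle=1+\theta(1-\theta)mg^2=1+\lambda Ng^2,\qquad
\langle U^\mu,q^\mu\rangle=1+\frac{Ng^2}2 .
$$
It follows that $z^\mu\eqdef(U^\mu-\lambda q^\mu)/(1-\lambda)$ satisfies
$$
\langle z^\mu,z^\mu\rangle=1,\qquad\langle z^\mu,q^\mu\rangle=1+\frac{\kappa^2g^2}2>0 .
$$
So $z^\mu$ is a future directed unit vector, which means that it lies on the mass shell. We have shown that
\begin{equation}\label{zprop}
u=(1-\lambda)z+\lambda q,\qquad g(z,q)=\kappa\,g(p,q).
\end{equation}

\smallskip
\noindent\textit{Step 2: invariance.}
Let $G$ be the group of proper orthochronous Lorentz transformations which fix $q^\mu$. This is the rotation group of the rest frame of $q$. It is compact, and its orbits on the mass shell are the spheres $\{z:g(z,q)=r\}$. For a non-negative Borel function $H$ set
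$$
\mathcal I(H)\eqdef\int_{\R^3}\frac{dp}{p^0\sqrt s}\int_{\Sph}dw\ H(g,\vartheta,z).
$$
We claim that $\mathcal I(H)$ does not change if $H(g,\vartheta,z)$ is replaced by $H(g,\vartheta,Lz)$ with $L\in G$.

The orthogonal complement of $p^\mu+q^\mu$ is a Euclidean space for $-\langle\cdot,\cdot\rangle$. Let $\Sigma_p$ be its unit sphere. The map $w\mapsto W^\mu=\Lambda(0,w)$ is an isometry from $\Sph$ onto $\Sigma_p$, so it carries $dw$ to the surface measure $dW$. By \eqref{boost},
$$
p'^\mu=\tfrac12(p^\mu+q^\mu+gW^\mu),\qquad\cos\vartheta=-\tfrac1g\langle p^\mu-q^\mu,W^\mu\rangle .
$$
Each $L\in G$ preserves $dp/p^0$ and maps $\Sigma_p$ isometrically onto $\Sigma_{Lp}$. Hence $(p,W)\mapsto(Lp,LW)$ preserves the measure $dW\,dp/p^0$. By the last display, this map leaves $g$, $s$ and $\vartheta$ unchanged, and it sends $p'$ to $Lp'$ and $z$ to $Lz$. This proves the claim.

We now average over $G$ with its Haar probability measure. Let $\bar H(g,\vartheta,r)$ denote the mean of $H(g,\vartheta,\cdot)$ over the orbit $\{z:g(z,q)=r\}$. By the claim, Tonelli's theorem and \eqref{zprop},
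\begin{equation}\label{averaged}
\mathcal I(H)=2\pi\int_0^\pi d\vartheta\,\sin\vartheta\int_{\R^3}\frac{dp}{p^0\sqrt s}\ \bar H(g,\vartheta,\kappa g).
\end{equation}

\smallskip
\noindent\textit{Step 3: scaling.}
In the rest frame of $q$, a momentum $p$ with $g(p,q)=r$ has energy $1+r^2/2$ and modulus $\frac r2\sqrt{r^2+4}$. If $\omega\in\Sph$ is its direction in that frame, then the invariance of $dp/p^0$ gives
$$
\frac{dp}{p^0\sqrt s}=\frac12\,r^2\,dr\,d\omega .
$$
We use these coordinates in \eqref{averaged}, replace $r$ by $r/\kappa$, and then return to the variable $p$:
\begin{align*}
\mathcal I(H)&=4\pi^2\int_0^\pi d\vartheta\,\frac{\sin\vartheta}{\kappa^3}\int_0^\infty dr\ r^2\,\bar H\!\left(\frac r\kappa,\vartheta,r\right)\\
&=2\pi\int_0^\pi d\vartheta\,\frac{\sin\vartheta}{\kappa^3}\int_{\R^3}\frac{dp}{p^0\sqrt s}\ H\!\left(\frac g\kappa,\vartheta,p\right).
\end{align*}
The choice $H(g,\vartheta,z)=g(g^2+4)\,\sigma(g,\vartheta)\,f\big((1-\lambda)z+\lambda q\big)/q^0$ gives \eqref{change}.
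\end{proof}

We record the analogues of the two uses of the Newtonian determinant which were mentioned in the introduction.

\begin{corollary}\label{cor:cancel}
Let $q\in\R^3$ and $\sigma(g,\vartheta)=g^\alpha\sigma_0(\vartheta)$, where $\alpha\in\R$ and $\sigma_0\ge0$ is supported in \eqref{angle}.
\begin{enumerate}
\item[(i)] If $\alpha\ge0$, then for all $\theta\in[0,1]$ and all Borel $f\ge0$,
$$
\int_{\R^3}dp\int_{\Sph}dw\ v_\phi\,\sigma f(u)\le C_\alpha\|\sigma_0\|_{L^1(\Sph)}\,(q^0)^\alpha\int_{\R^3}d\xi\ (1+|\xi|^2)^{\alpha/4}f(\xi).
$$
\item[(ii)] Suppose that $\mu\eqdef\int_0^{\pi/2}\vartheta^2\sigma_0(\vartheta)\sin\vartheta\,d\vartheta$ and $\int_{\R^3}v_\phi g^\alpha|f(p)|\,dp$ are finite. Then
$$
\lim_{\delta\to0}\int_{\R^3}dp\int_{\Sph}dw\ 1_{\vartheta\ge\delta}\,v_\phi\,\sigma\,\big(f(p')-f(p)\big)=\int_{\R^3}dp\ v_\phi\,S(g)f(p),
$$
where
$$
S(g)=2\pi g^\alpha\int_0^{\pi/2}\left[\frac{g^2+4\cos^2(\vartheta/2)}{(g^2+4)\cos^{6+\alpha}(\vartheta/2)}-1\right]\sigma_0(\vartheta)\sin\vartheta\,d\vartheta ,
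$$
and $|S(g)|\le C_\alpha\,\mu\,g^\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{tildesigma} and \eqref{lkbounds},
\begin{equation}\label{sandwich}
\kappa^{-4-\alpha}\sigma\le\tilde\sigma\le\kappa^{-6-\alpha}\sigma\le C_\alpha\sigma .
\end{equation}
For (i), substitute $\xi=(1-\lambda)p+\lambda q$ on the right side of \eqref{change}. We have $(1-\lambda)^{-3}\le64/27$ and $v_\phi\le4$. Also $|p|\le\frac43|\xi|+\frac13|q|$, so that $g^2\le4p^0q^0\le C(q^0)^2\sqrt{1+|\xi|^2}$. This gives (i).

For (ii), take $\theta=1$, so that $\lambda=0$ and $\kappa=\cos(\vartheta/2)$. Apply \eqref{change} with the kernel $1_{\vartheta\ge\delta}\,\sigma$ to the positive and negative parts of $f$. All of the integrals are finite by \eqref{sandwich}, so we may subtract the term with $f(p)$. This gives the stated identity for fixed $\delta$, with the integral in $S$ restricted to $\vartheta\ge\delta$. The bracket in $S$ lies between $\kappa^{-4-\alpha}-1$ and $\kappa^{-6-\alpha}-1$, so its modulus is at most $C_\alpha\vartheta^2$ uniformly in $g$. We conclude by dominated convergence.
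\end{proof}

\begin{remark}
Part (ii) is modeled on \cite[Lemma 1]{ADVW}. For $\theta=1$ and a Maxwellian $f$, with the roles of $p$ and $q$ exchanged, an identity equivalent to \eqref{change} was derived by Jang and Strain \cite[Section 1.6]{JSfreq}. Their expression contains the integral
$$
\int_0^\infty\frac{r\,dr}{\sqrt{r^2+s}}\,(g_\Lambda^2+4)\,\sigma(g_\Lambda,\vartheta_\Lambda),
$$
where $g_\Lambda^2=g^2+\frac12\sqrt s\,(\sqrt{r^2+s}-\sqrt s)$ and $\cos(\vartheta_\Lambda/2)=g/g_\Lambda$. With $\vartheta_\Lambda$ as the variable of integration, this equals $g^2\sqrt s\int_0^\pi\tilde\sigma\sin\vartheta\,d\vartheta$. Their argument against a cancellation lemma rests on the divergence of this integral as $r\to\infty$. That limit corresponds to $\vartheta_\Lambda\to\pi$, where the Newtonian change of variables degenerates as well. Under \eqref{angle} the integrand vanishes for $g_\Lambda^2>2g^2$, and the divergence does not occur.

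To our knowledge the case $0<\theta<1$ of Theorem \ref{thm:change} has not appeared before. In that case $U^\mu$ is off the mass shell, and the decomposition \eqref{zprop} is needed.
\end{remark}

\appendix
\section{The representation of the Jacobian as a cubic polynomial}\label{sec:app}

Here we compare our results with the expansion $J=A^3+P_2A^2+P_3A$ of \cite[Theorem 2.1]{CJS}. In that expansion $P_2$ is the trace of $\frac{\partial u}{\partial p}-AI$. Since $A>0$, the coefficient $P_3$ is then determined by $J$, so both coefficients are given by \eqref{P2P3}.

\begin{proposition}\label{prop:coeff}
For $\theta\in[0,1]$ and $(p,q,w)\in\D$ we have $P_2=X-A$ and $P_3=b(Y-X)$. They satisfy
$$
|P_2|\le\theta\sqrt{1+\frac{q^0}{p^0}},\qquad
|P_3|\le\frac{\theta^2\sqrt s}{8p^0}\,\sin\vartheta\le\frac{\theta^2}4\sqrt{\frac{q^0}{p^0}} .
$$
\end{proposition}

\begin{proof}
The two identities were obtained in Step 2 of the proof of Theorem \ref{thm:main}. By \eqref{Xh}, \eqref{abA} and \eqref{hbound},
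$$
|P_2|=t\left|\cos\vartheta+\frac{h\sin\vartheta}{1+x}-(1-\eps)y\right|\le t\left(\sqrt{1+\rho}+1\right)\le\theta\sqrt{1+\rho}.
$$
For $P_3$ we use \eqref{Xh} together with $|h'|\le1$, $\eps/(1+x)\le\sqrt s/(2p^0)$ and $s\le4p^0q^0$.
\end{proof}

\begin{remark}
The arXiv version of \cite[Theorem 2.1]{CJS} states that $|P_3|\lesssim q^0/s$. This bound needs to be corrected. If $p=0$ and $q\perp w$, then \eqref{P2P3} gives
$$
P_3=\frac{\theta^2|q|^2}{4\sqrt s\,E}\sim\frac{\theta^2}8\sqrt{2q^0}\qquad\text{as }|q|\to\infty,
$$
whereas $q^0/s\le1/2$. This value agrees with the unsimplified expression for $P_3$ in \cite{CJS}; the discrepancy enters in its final simplification. The same example shows that the constant $1/8$ in Proposition \ref{prop:coeff} is optimal.

Also, the configuration $p=0$, $q=-|q|w$ of \cite[Theorem 3.1]{CJS} has $\vartheta=0$. By \eqref{endpoints}, the inner limit $|q|\to\infty$ in that theorem equals $(1-\theta)^2$, which differs from the value computed in its proof. The statement of that theorem is unaffected, and so is the bound \eqref{CJSbound}, which follows from Corollary \ref{cor:upper}.
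\end{remark}

\end{document}
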